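# Polynomial Smoothed Termination Time of the $k$-Means Dynamics with Bregman Divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many iterations the $k$-means method takes when dissimilarity is measured by a Bregman divergence and the data are randomly perturbed. We show that the expected termination time is bounded by a polynomial whose degree depends neither on the number of clusters nor on the dimension. This answers a question of Arthur, Manthey and Röglin, for which the best earlier bounds were superpolynomial in the number of clusters. The proof resembles a Lyapunov argument for Hegselmann-Krause opinion dynamics: the decrease of a potential controls the displacement of the centers, and the displacement is analyzed one coordinate at a time through a matrix of an associated graph. We then apply the result to the Kullback-Leibler, generalized I-, Itakura-Saito and Mahalanobis divergences. The perturbations need not be Gaussian, which to our knowledge is new even for the squared Euclidean distance.

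## I. Introduction

The $k$-means method of Lloyd [1] is a standard tool for clustering. It alternates between assigning each data point to its nearest center and moving each center to the mean of its points. In many applications the squared Euclidean distance is the wrong measure of dissimilarity. Word frequencies are compared by the Kullback-Leibler divergence, for example, and power spectra by the Itakura-Saito divergence. Banerjee et al. [2] showed that the same iteration decreases the clustering cost for every Bregman divergence, a class that contains all these measures.

The method is fast in practice, although it can take exponentially many iterations even in the plane [3]. Smoothed analysis [4] addresses this gap by perturbing an adversarial input at random. Consider $n$ points in $\mathbb R^d$, $k$ clusters, the squared Euclidean distance, and Gaussian noise of standard deviation $\sigma$. Arthur and Vassilvitskii [5] bounded the expected number of iterations by a polynomial in $n^k$ and $1/\sigma$, and this was improved in [6]. Arthur, Manthey and Röglin [7] then obtained the polynomial bound $O(n^{34}k^{34}d^8\sigma^{-6}\log^4 n)$. Their proof works with Euclidean bisectors and with projections of Gaussian vectors, and they closed by asking what happens for Bregman divergences.

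Manthey and Röglin [8] extended the exponential lower bound to a large class of Bregman divergences. They also proved the smoothed upper bounds
$$\mathrm{poly}(n^{\sqrt k},1/\sigma)\qquad\text{and}\qquad k^{kd}\,\mathrm{poly}(n,1/\sigma),$$
which depend in addition on parameters of the divergence. To our knowledge these are still the best bounds. The survey [9] notes that a polynomial bound is available only for Mahalanobis divergences. Here we prove a polynomial bound for all $k$ and $d$, and for every Bregman divergence whose generator is strongly convex and has at most polynomial growth of curvature near the boundary of its domain. The initial centers may be chosen by an adversary who sees the perturbed data.

Our argument resembles the one that Etesami and Başar [10] used for the Hegselmann-Krause model, another averaging process on a state-dependent graph. They start from a Lyapunov function whose decrease dominates the squared displacement of the agents [11]. They write the displacement as a graph matrix applied to each column of the $n\times d$ state, so that one estimate about graphs serves every dimension. The few steps at which agents merge are counted separately. In our setting the incidence matrix of a transition graph takes the place of their Laplacian, and deletions of clusters take the place of mergers. A deterministic spectral bound cannot be expected, in view of [3], so we use the incidence matrix to show that a small displacement is improbable.

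Transition graphs, and the approximation of centers from the switching points or from a lattice, are taken from [7]. The treatment of nearby centers adapts arguments of [5], [7], and the analysis of sequences of iterations was suggested in [7]. Two ingredients are new. The first is a way to vary many switching points independently while the relevant approximate centers stay fixed, using at most three matrix entries per point. It replaces both the Gaussian and the Euclidean structure. The second is a counting argument that bounds how long the centers can remain almost still.

Section II describes the dynamics and the perturbation model, and Section III collects preliminary lemmas. Section IV bounds the probability of a transition with small displacement. Section V derives the bound on the termination time, and Section VI applies it to the standard divergences. Sections VII and VIII discuss limitations and conclude.

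**Notations:** We write $[n]=\{1,\dots,n\}$. The Euclidean norm is $\|\cdot\|$, the coordinates of a vector $x$ are $x^{(j)}$, and $e_j$ is the $j$th unit vector. The data points $x_1,\dots,x_n\in\mathbb R^d$ are the rows of an $n\times d$ matrix $X$. For a convex set $K$ and $\rho>0$, $K_\rho$ is the convex set of points whose closed $\rho$-ball lies in $K$. For a random variable $Y$ we put $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The degree of a vertex in a directed multigraph counts both incoming and outgoing edges.

## II. Bregman $k$-Means Dynamics

Let $\Omega\subseteq\mathbb R^d$ be open and convex, and let $\Phi:\Omega\to\mathbb R$ be differentiable and strictly convex. Its Bregman divergence is
$$D(x,z)=\Phi(x)-\Phi(z)-\langle\nabla\Phi(z),x-z\rangle .$$
For fixed $z,z'$, the function $x\mapsto D(x,z)-D(x,z')$ is affine with gradient $\nabla\Phi(z')-\nabla\Phi(z)$.

### A. Update Rule

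A *clustering* is a map $C:[n]\to[k]$. Its nonempty sets $C_v=C^{-1}(v)$ are the *clusters*, and $v$ is the *label* of $C_v$. The dynamics start from centers $c_v(0)\in\Omega$, $v\in[k]$. Iteration $t\ge1$ has two steps.

1. Each $x_i$ is assigned to a remaining label $v$ that minimizes $D(x_i,c_v(t-1))$, with ties broken arbitrarily. This gives a clustering $C(t)$. As in [7], labels that receive no point are deleted.
2. For each remaining label $v$, the center $c_v(t)$ is set to the mean of the points in $C_v(t)$.

A run terminates at the first iteration in which no remaining center moves.

**Definition 1.** The *termination time* $T=T(X)$ is the largest number of iterations of a run, over all initial centers and all ways of breaking ties.

### B. Perturbation Model

The points $x_1,\dots,x_n\in\Omega$ are independent. An adversary chooses their densities subject to the following multivariate form of the bounded-density condition of [12].

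**Definition 2.** A probability density $f$ on $\mathbb R^d$ is *$\phi$-diffuse* if for every $J\subseteq[d]$ there is a function $g_J\ge0$ of the coordinates outside $J$, with integral at most one, such that $f\le\phi^{|J|}g_J$. For $J=[d]$ this means $f\le\phi^d$.

**Remark 1.** A vector with independent coordinates, each of density at most $\phi$, is $\phi$-diffuse. Section VI gives examples on the probability simplex, where the coordinates are dependent.

We collect all parameters in one number. In Sections III–V, $K\subset\Omega$ is compact and convex, the densities are $\phi$-diffuse, and $a\ge0$ and $M\ge\max\{10,n,k,d,\phi\}$ satisfy:

- **(A1)** $\|x\|\le M$ and $|\Phi(x)|\le M$ for $x\in K$.
- **(A2)** $D(x,z)\ge\|x-z\|^2/M$ for $x,z\in K$.
- **(A3)** $\|\nabla\Phi(z)-\nabla\Phi(z')\|\le M\rho^{-a}\|z-z'\|$ for $0<\rho\le1$ and $z,z'\in K_\rho$.

These conditions remain true when $M$ is increased. Since $D(z,z')+D(z',z)=\langle\nabla\Phi(z)-\nabla\Phi(z'),z-z'\rangle$, condition (A2) gives
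$$\|\nabla\Phi(z)-\nabla\Phi(z')\|\ge \tfrac2M\|z-z'\|,\qquad z,z'\in K. \tag{1}$$
We write $\mathcal K$ for the event that all data points lie in $K$.

## III. Preliminary Results

We begin with the Lyapunov function, which is well known [2].

**Lemma 1.** For $t\ge1$ let $V(t)=\sum_v\sum_{i\in C_v(t)}D(x_i,c_v(t))$. In a run that terminates at iteration $T_0$, the clusterings $C(1),\dots,C(T_0-1)$ are distinct. In particular $T\le k^n+1$. On $\mathcal K$ we have $0\le V(t)\le2nM$, and for $t\ge2$,
$$V(t-1)-V(t)\ge\frac1M\sum_v\|c_v(t)-c_v(t-1)\|^2, \tag{2}$$
where the sum is over the labels that remain after iteration $t$.

*Proof.* If the points indexed by $A$ have mean $c$, expanding the definition of $D$ gives
$$\sum_{i\in A}D(x_i,z)=\sum_{i\in A}D(x_i,c)+|A|\,D(c,z).$$
The assignment step does not increase the cost, so
$$V(t-1)\ge V(t)+\sum_v|C_v(t)|\,D(c_v(t),c_v(t-1)).$$
Thus $V$ decreases strictly whenever a center moves. As $V(t)$ is a function of $C(t)$, the clusterings are distinct. On $\mathcal K$ all means lie in $K$, and (A2) gives (2). Finally, $V(t)=\sum_i\Phi(x_i)-\sum_v|C_v(t)|\Phi(c_v(t))\le 2nM$ by (A1). ∎

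All our probability estimates come from the next lemma.

**Lemma 2.** Let $I\subseteq[n]\times[d]$ and let $E$ be a Borel set of matrices. Suppose that for every choice of the entries outside $I$, the values of the entries in $I$ for which $X\in E$ form a set of volume at most $\nu$. Then $\Pr(X\in E)\le M^{|I|}\nu$.

*Proof.* Apply Definition 2 to row $i$ with $J=\{j:(i,j)\in I\}$. The joint density is then at most $\phi^{|I|}$ times a function of the entries outside $I$ whose integral is at most one. Integrate first over the entries in $I$. ∎

The following facts deal with the boundary of $K$.

**Lemma 3.** Let $0<\rho\le1$.

(a) The mean of at most $n$ points of $K$, one of which lies in $K_\rho$, lies in $K_{\rho/n}$.

(b) $\Pr(x_i\in K\setminus K_\rho)\le2M^{5/2}\rho$.

(c) If $x\in K$ and $z,z'\in K_\rho$, then $|D(x,z)-D(x,z')|\le2M^2\rho^{-a}\|z-z'\|$.

*Proof.* For (a), let the distinguished point range over its $\rho$-ball. The mean stays in $K$ and covers a ball of radius at least $\rho/n$.

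For (b), the convex hull of the $2d$ points $x\pm\sqrt d\rho\, e_j$ contains the $\rho$-ball around $x$. So if $x\in K\setminus K_\rho$, one of these points is outside $K$. For a given $j$ and a given sign, the set of such $x\in K$ meets each line parallel to $e_j$ in length at most $\sqrt d\rho$. Lemma 2 gives the bound $2d\cdot M\sqrt d\rho\le 2M^{5/2}\rho$.

For (c), put $g=\nabla\Phi(z')-\nabla\Phi(z)$. Then
$$D(x,z)-D(x,z')=D(z',z)+\langle g,x-z'\rangle,\qquad 0\le D(z',z)\le\langle g,z'-z\rangle .$$
The difference therefore lies between $\langle g,x-z'\rangle$ and $\langle g,x-z\rangle$. Now use (A1) and (A3). ∎

Next we show that two clusters are unlikely to have nearby means, with a bound that decays exponentially in their total size. Call two disjoint nonempty sets $A,A'\subseteq[n]$ a *$\delta$-tight pair* if their points lie in $K$, are weakly separated by a hyperplane, and have means at distance at most $2\delta$.

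**Lemma 4.** If $M^8\delta\le1$ and $s=|A|+|A'|$, then $A,A'$ form a $\delta$-tight pair with probability at most $(M^8\delta)^{s/2}$.

*Proof.* Suppose first that $s\le2d$, and fix all points except one point of $A$. The condition on the means confines that point to a ball of radius $2n\delta$. By Lemma 2 the probability is at most $(4M^2\delta)^d\le(M^8\delta)^{s/2}$.

Now let $s>2d$. For a tight pair, take an affine function $\ell$ with unit gradient that is nonpositive on $A$ and nonnegative on $A'$. The averages of $|\ell|$ over $A$ and over $A'$ add up to at most $2\delta$. Hence $|\ell(x_i)|\le2n\delta$ for all $s$ points.

Some coordinate $j$ of the gradient has modulus at least $d^{-1/2}$. Consider the $s\times d$ submatrix of $X$ formed by these points. Its column $j$ is entrywise within $\eta=2n\sqrt d\,\delta\le1$ of a linear combination of the other columns and the all-ones vector.

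Once the other columns are fixed, column $j$ thus lies within distance $\eta\sqrt s$ of a fixed $d$-dimensional subspace of $\mathbb R^s$, and it has norm at most $M\sqrt s$. The set of such columns has volume at most
$$(2\sqrt s)^sM^d\eta^{s-d}\le(2\sqrt s)^s(M\eta)^{s/2}.$$
We apply Lemma 2 and sum over the $d\le2^s$ choices of $j$. The probability is at most
$$(4M\sqrt s)^s(2M^{5/2}\delta)^{s/2}\le(32M^{11/2}\delta)^{s/2}\le(M^8\delta)^{s/2}. \qquad ∎$$

The last lemma is the graph estimate on which the proof rests. The *incidence matrix* $N$ of a directed multigraph has $N_{vi}=1$ if edge $i$ enters $v$, $N_{vi}=-1$ if it leaves $v$, and $N_{vi}=0$ otherwise.

**Lemma 5.** Let $R$ be a set of edges of a loopless directed multigraph, and suppose that every endpoint of an edge of $R$ has degree at least two. Then there are a set $S\subseteq R$ with $|S|\ge|R|/18$ and vectors $w^i$, $i\in S$, indexed by the edges, such that:

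1. $w^i$ has entries in $\{0,\pm1\}$, at most three of them nonzero;
2. $w^i_i=1$, and $w^i_{i'}=0$ for $i'\in S\setminus\{i\}$;
3. $(Nw^i)_v=0$ whenever $v$ is an endpoint of some edge of $S$.

*Proof.* Call two edges parallel if they have the same endpoints, in either direction. Let $R_1$ consist of the edges of $R$ that are parallel to another edge of the graph, and let $R_2=R\setminus R_1$. We give two constructions.

In each parallel class that meets $R_1$, set aside one spare edge, choosing it outside $R$ if possible. Let $S$ consist of the edges of $R_1$ that are not spare, so that $|S|\ge|R_1|/2$. If $g$ is the spare edge in the class of $i$, take $w^i=e_i\pm e_g$, with the sign that makes $Nw^i=0$.

For the second construction, let $i\in R_2$ have endpoints $u,v$. Choose another edge $g$ at $u$ and another edge $g'$ at $v$, and let $u',v'$ be their other endpoints. Since $i$ has no parallel edge, $u',v'\notin\{u,v\}$. Put each vertex into a set $U$ independently with probability $1/2$. Let $S$ consist of the $i\in R_2$ for which $u,v\in U$ and $u',v'\notin U$. Each $i$ qualifies with probability at least $1/16$, so some $U$ gives $|S|\ge|R_2|/16$.

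For $i\in S$ take $w^i=e_i\pm e_g\pm e_{g'}$, with signs that make $Nw^i$ vanish at $u$ and $v$. Then $Nw^i$ vanishes on all of $U$, which contains every endpoint of an edge of $S$. Moreover $g,g'\notin S$, because each has an endpoint outside $U$.

Since $\max\{|R_1|/2,|R_2|/16\}\ge|R|/18$, one of the two constructions suffices. ∎

## IV. Transitions with Small Displacement

We now compare two clusterings whose centers almost agree. They need not be consecutive in a run.

**Definition 3.** Let $C\ne C'$ be clusterings that use the same labels, with cluster means $c_v$ and $c'_v$. They are *$\epsilon$-close* if there are points $z_v,z'_v\in K$, one pair for each label in use, such that:

- the $z_v$ are pairwise distinct;
- for every $i$, the label $C(i)$ minimizes $D(x_i,z_v)$ over $v$, and the label $C'(i)$ minimizes $D(x_i,z'_v)$;
- for every $v$, the four points $z_v,z'_v,c_v,c'_v$ are within distance $\epsilon$ of one another.

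**Definition 4.** The *transition graph* of $(C,C')$ has an edge named $i$ from $C(i)$ to $C'(i)$ for every $i$ with $C(i)\ne C'(i)$. Its vertices are the endpoints of these edges. For such a graph $G$, let $E_G(\epsilon)$ be the event that $\mathcal K$ holds and $G$ is the transition graph of some $\epsilon$-close pair.

There are at most $(nk^2)^m\le M^{3m}$ transition graphs with $m$ edges. Each $E_G(\epsilon)$ is a projection of a $\sigma$-compact set, and hence Borel.

**Proposition 1.** Let $\epsilon=M^{-(1300+86a)}$. If $G$ has $m\ge1$ edges, then $\Pr(E_G(\epsilon))\le M^{-8m}$.

*Proof.* Let $N$ be the incidence matrix of $G$, with a zero column for each $i\in[n]$ that is not an edge. Let $y_v$ be row $v$ of $NX$, and let $b_v$ be the in-degree of $v$ minus its out-degree. These quantities depend only on $G$ and $X$.

For any pair $(C,C')$ with transition graph $G$ we have $y_v=|C'_v|c'_v-|C_v|c_v$ and $b_v=|C'_v|-|C_v|$. If the pair is $\epsilon$-close, it follows that
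$$\|y_v-b_vc_v\|=|C'_v|\,\|c'_v-c_v\|\le n\epsilon . \tag{3}$$
Call $v$ *balanced* if $b_v=0$, and let $h$ be the number of balanced vertices.

*Step 1: Many balanced vertices.* Suppose that $dh\ge m/72$. Take a spanning tree of each component of $G$, ignoring directions, and root it at an unbalanced vertex if it has one. Each tree has at least two vertices, so the set $B$ of balanced non-root vertices satisfies $|B|\ge h/2$.

Consider the submatrix of $N$ whose rows are the vertices of $B$ and whose columns are the edges joining them to their parents. Ordered by depth, it is triangular with diagonal entries $\pm1$. Fix all data points except those that name these edges. In each column of $X$, the map from the free entries to the corresponding coordinates of $(y_v)_{v\in B}$ then preserves volume. By (3), these coordinates have modulus at most $n\epsilon$. Lemma 2 gives
$$\Pr(E_G(\epsilon))\le(2nM\epsilon)^{d|B|}\le(M^3\epsilon)^{m/144}\le M^{-9m}.$$

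From now on we assume that $dh<m/72$, and we put
$$\rho=M^{-41},\qquad\delta=M^{-122}.$$
On $E_G(\epsilon)$, choose an $\epsilon$-close pair with transition graph $G$. Call an edge $i$ from $u$ to $v$

- *peripheral* if $x_i\notin K_\rho$;
- *crowded* if it is not peripheral and $\|c_u-c_v\|\le\delta$;
- *regular* otherwise.

At least $m/4$ edges are peripheral, or at least $m/4$ are crowded, or at least $m/2$ are regular. We bound the probability of each alternative.

*Step 2: Many peripheral edges.* By Lemma 3(b), independence, and a union bound over subsets of the edges, this has probability at most
$$2^m(2M^{5/2}\rho)^{m/4}\le(M^5\rho)^{m/4}=M^{-9m}.$$

*Step 3: Many crowded edges.* Join two labels if their means under $C$ are within distance $\delta$. The clusters of the non-isolated labels contain the points of all crowded edges, so they contain at least $m/4$ points.

A minimal edge cover of the non-isolated labels splits them into disjoint stars, each with at least two vertices. Any two means in one star are within distance $2\delta$. Pair up the labels in each star, leaving out one with a smallest cluster if their number is odd. This discards at most one third of the points.

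If $u$ and $v$ are paired, then $z_u\ne z_v$, so the affine function $D(\cdot,z_u)-D(\cdot,z_v)$ is nonconstant by (1). Its zero set weakly separates $C_u$ from $C_v$. We have thus found a family of disjoint $\delta$-tight pairs of total size $s\ge m/6$.

Such a family is specified by listing its $s$ points, each with its own label and the partner label. There are therefore at most $M^{3s}$ candidates. Disjoint pairs involve independent points, so by Lemma 4 the probability is at most
$$\sum_{s\ge m/6}M^{3s}(M^8\delta)^{s/2}=\sum_{s\ge m/6}M^{-54s}\le2M^{-9m}.$$

*Step 4: Constraints imposed by regular edges.* Let $\Gamma$ be the set of points of the lattice $(\epsilon/\sqrt d)\mathbb Z^d$ in $[-M,M]^d$. Every point of $K$ is within $\epsilon$ of $\Gamma$, and $|\Gamma|\le(M^2/\epsilon)^d$.

Define approximate centers as follows. If $v$ is unbalanced, put $\hat c_v=y_v/b_v$. If $v$ is balanced, let $\hat c_v$ be a point of $\Gamma$ within $\epsilon$ of $c_v$. By (3), $\|\hat c_v-c_v\|\le n\epsilon$ in both cases. Hence $\hat c_v$ is within $2n\epsilon$ of each of $z_v,z'_v,c_v,c'_v$.

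Let $i$ be a regular edge from $u$ to $v$. Since $i\in C_u$ and $i\in C'_v$, Lemma 3(a) puts $c_u$ and $c'_v$ in $K_{\rho/n}$. Because $2n\epsilon\le\rho/(2n)$, the six points $z_u,z'_u,\hat c_u,z_v,z'_v,\hat c_v$ lie in $K_{\rho/(2n)}$, and $\rho/(2n)\ge M^{-43}$.

Definition 3 gives
$$D(x_i,z_u)\le D(x_i,z_v),\qquad D(x_i,z'_u)\ge D(x_i,z'_v).$$
By Lemma 3(c), replacing a center by its approximation changes each of these four terms by at most $4M^{3+43a}\epsilon$. Therefore
$$|D(x_i,\hat c_u)-D(x_i,\hat c_v)|\le\tau:=M^{4+43a}\epsilon . \tag{4}$$
Also $\|\hat c_u-\hat c_v\|\ge\delta-2n\epsilon\ge\delta/2$. By (1), there is a coordinate $j(i)$ with
$$|\partial_{j(i)}\Phi(\hat c_u)-\partial_{j(i)}\Phi(\hat c_v)|\ge\frac{\delta}{M\sqrt d}\ge\gamma:=M^{-124}. \tag{5}$$

Both $u$ and $v$ have degree at least two. Indeed, an endpoint of degree one would have $x_i$ as its approximate center. Then (4) and (A2) would give $\|\hat c_u-\hat c_v\|^2\le M\tau<\delta^2/4$, a contradiction. So Lemma 5 applies to the set $R$ of regular edges.

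*Step 5: Many regular edges.* Fix a candidate set $R$ of at least $m/2$ edges that satisfies the hypothesis of Lemma 5. Fix one choice of $S$ and $(w^i)$ for it, and put $r=|S|\ge m/36$. Fix also a point of $\Gamma$ for each balanced vertex and an index $j(i)\in[d]$ for each $i\in S$. Every $\hat c_v$ is now either a constant or a function of row $v$ of $NX$.

Let $F$ be the event that $\mathcal K$ holds and that, for each $i\in S$ with endpoints $u,v$, the points $\hat c_u,\hat c_v$ lie in $K$ and satisfy (4) and (5). By Step 4, the events $F$ obtained from all these choices cover the third alternative.

Extend each $w^i$ by zeros to a vector in $\mathbb R^n$, and set
$$I=\{(g,j(i)):i\in S,\ w^i_g\ne0\},\qquad I_0=\{(i,j(i)):i\in S\},\qquad I_1=I\setminus I_0 .$$
Then $|I|\le3r$ and $|I_1|\le2r$. Put $\lambda_i=X_{i,j(i)}$ for $i\in S$, and define $X^\circ$ by
$$X=X^\circ+\sum_{i\in S}\lambda_i\,w^ie_{j(i)}^\top . \tag{6}$$
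By property 2 of Lemma 5, $X^\circ$ vanishes on $I_0$, and it agrees with $X$ outside $I$. The change of variables from the entries of $X$ in $I$ to $(\lambda,X^\circ|_{I_1})$ is triangular with unit diagonal, so it preserves volume. On $\mathcal K$, the entries of $X^\circ$ in $I_1$ have modulus at most $(r+1)M\le nM$. Here $r+1\le n$ because each $w^i$ constructed in Lemma 5 uses an edge outside $S$.

Now fix $X^\circ$ and let $\lambda$ vary. By property 3, row $v$ of $NX$ equals row $v$ of $NX^\circ$ whenever $v$ is an endpoint of an edge of $S$. The approximate centers that occur in the definition of $F$ therefore do not depend on $\lambda$. By property 2, for $i\in S$ we have $x_i=x_i^\circ+\lambda_ie_{j(i)}$, where $x_i^\circ$ is row $i$ of $X^\circ$.

It follows that the expression inside the modulus in (4) is an affine function of $\lambda_i$ alone. If (5) holds, its slope has modulus at least $\gamma$. Hence the values of $\lambda$ for which $F$ holds lie in a box with sides of length $2\tau/\gamma$. Lemma 2 yields
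$$\Pr(F)\le M^{3r}(2nM)^{2r}(2\tau/\gamma)^r\le(8M^{135+43a}\epsilon)^r .$$

Summing over the $d^r$ choices of indices gives at most
$$(M^{137+43a}\epsilon)^r\le(M^{137+43a}\epsilon)^{m/36}.$$
There are at most $2^m$ choices of $R$, and at most $(M^2/\epsilon)^{dh}\le(M^2/\epsilon)^{m/72}$ choices of lattice points. Since $2^{72}\le M^{22}$, the third alternative has probability at most
$$\left(2^{72}M^{276+86a}\epsilon\right)^{m/72}\le M^{-1002m/72}\le M^{-9m}.$$

Adding the bounds from Steps 2, 3 and 5 gives $\Pr(E_G(\epsilon))\le4M^{-9m}\le M^{-8m}$. ∎

## V. Termination Time of the Dynamics

Proposition 1 does not rule out slow iterations. It shows that few transition graphs are available to them. Because a run never repeats a clustering, this limits how long the centers can remain almost still.

**Theorem 1.** Let the data points be independent with $\phi$-diffuse densities, and assume (A1)–(A3). Then for every $p\ge1$,
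$$\|T\,\mathbf 1_{\mathcal K}\|_p\le M^{p(2605+172a)} .$$
In particular, if $T\le W$ for all data, then
$$\mathbb E[T]\le M^{2605+172a}+W\Pr(\mathcal K^c).$$

*Proof.* Put $\epsilon=M^{-p(1300+86a)}$, and let $Z$ be the number of transition graphs $G$ for which $E_G(\epsilon)$ holds. Our assumptions also hold with $M^p$ in place of $M$. Proposition 1 therefore gives $\Pr(E_G(\epsilon))\le M^{-8pm}$ for a graph with $m$ edges. By Minkowski's inequality,
$$\|Z\|_{2p}\le\sum_G\Pr(E_G(\epsilon))^{1/(2p)}\le\sum_{m\ge1}M^{3m}M^{-4m}\le1 . \tag{7}$$

Almost surely, no two disjoint nonempty sets of data points have the same mean. Fix data in $\mathcal K$ with this property, and consider a run with $T$ iterations. Put $L=Z+2$, and split the iterations $2,\dots,T-1$ into consecutive blocks of length $L$, with fewer than $L$ left over. A label is deleted in at most $k-1$ of the blocks.

Let $t+1,\dots,t+L$ be a block without deletions. We claim that
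$$V(t)-V(t+L)>\frac{\epsilon^2}{ML}. \tag{8}$$
Suppose not. By (2) and the Cauchy-Schwarz inequality, every label $v$ satisfies
$$\sum_{t'=t+1}^{t+L}\|c_v(t')-c_v(t'-1)\|\le\sqrt{LM\,(V(t)-V(t+L))}\le\epsilon .$$
Hence, for each $t'=t+2,\dots,t+L$, the clusterings $C(t+1)$ and $C(t')$ are $\epsilon$-close, with $z_v=c_v(t)$ and $z'_v=c_v(t'-1)$.

The clusterings in the block are distinct by Lemma 1, and $C(t')$ is determined by $C(t+1)$ together with the transition graph. We thus obtain $L-1=Z+1$ different graphs $G$ for which $E_G(\epsilon)$ holds. This contradicts the definition of $Z$ and proves (8).

Since $0\le V\le2M^2$, at most $2M^3L/\epsilon^2$ blocks satisfy (8). Therefore
$$T\le2+L\left(k+\frac{2M^3L}{\epsilon^2}\right)\le\frac{3M^3(Z+2)^2}{\epsilon^2}.$$
By (7),
$$\|T\mathbf 1_{\mathcal K}\|_p\le27M^3\epsilon^{-2}\le M^{p(2605+172a)}.$$
The last assertion follows by taking $p=1$. ∎

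## VI. Application to the Standard Divergences

We now specialize Theorem 1 to four families.

1. *Mahalanobis:* $\Phi(x)=x^\top\Sigma x$ on $\mathbb R^d$, where $\Sigma$ is symmetric with eigenvalues in $[1,\kappa]$. This includes the squared Euclidean distance.
2. *Generalized I-divergence:* $\Phi(x)=\sum_{j=1}^dx^{(j)}\ln x^{(j)}$ on $(0,\infty)^d$.
3. *Itakura-Saito:* $\Phi(x)=-\sum_{j=1}^d\ln x^{(j)}$ on $(0,\infty)^d$.
4. *Kullback-Leibler:* $\Phi(x)=\sum_{j=0}^dx^{(j)}\ln x^{(j)}$ on the open simplex, where $x^{(0)}=1-\sum_{j=1}^dx^{(j)}$.

Let $2\le k\le n$ and $0<\sigma\le1\le Q$. Let $W\in[2,2k^n]$ be a bound on $T$ that is valid for all data. By Lemma 1 one may always take $W=2k^n$.

An adversary chooses independent real random variables $\xi_{ij}$, for $i\in[n]$ and $0\le j\le d$, with densities at most $1/\sigma$ and with
$$\Pr\Big(\max_{i,j}|\xi_{ij}|>Q\Big)\le\frac1{2W}.$$
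In cases 2–4 these variables are positive. The data are $X_{ij}=\xi_{ij}$ in cases 1–3, and $X_{ij}=\xi_{ij}/\sum_{l=0}^d\xi_{il}$ in case 4.

**Theorem 2.** In each of the four cases, $\mathbb E[T]$ is bounded by a polynomial in $n$, $d$, $Q$ and $1/\sigma$, and also in $\kappa$ in case 1. The degree is an absolute constant.

*Proof.* Put $\theta=\sigma/(2n(d+1)W)$. Condition on the event that all $\xi_{ij}$ lie in $[-Q,Q]$ in case 1, or in $[\theta,Q]$ in the other cases. Its complement has probability at most $1/W\le1/2$, and so contributes at most one to $\mathbb E[T]$. After conditioning, the variables are still independent and have densities at most $2/\sigma$.

The data now lie in the set $K$ shown in the table. The last two columns bound the eigenvalues of the Hessian of $\Phi$ from below on $K$ and from above on $K_\rho$.

| Case | $K$ | Bound on $\lvert\Phi\rvert$ | Lower bound on $K$ | Upper bound on $K_\rho$ |
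|---|---|---|---|---|
| 1 | $[-Q,Q]^d$ | $\kappa dQ^2$ | $2$ | $2\kappa$ |
| 2 | $[\theta,Q]^d$ | $dQ^2$ | $1/Q$ | $1/\rho$ |
| 3 | $[\theta,Q]^d$ | $d\ln(Q/\theta)$ | $1/Q^2$ | $1/\rho^2$ |
| 4 | $x^{(j)}\ge\frac{\theta}{(d+1)Q}$ for $0\le j\le d$ | $\ln(d+1)$ | $1$ | $(d+1)/\rho$ |

In case 4 the Hessian is $\mathrm{diag}(1/x^{(1)},\dots,1/x^{(d)})$ plus the all-ones matrix divided by $x^{(0)}$, and all $d+1$ coordinates are at least $\rho$ on $K_\rho$. Since $\ln W\le1+n\ln k$, conditions (A1)–(A3) hold in every case with $a=2$ and a polynomially bounded $M$.

It remains to check Definition 2. In cases 1–3 the densities are $(2/\sigma)$-diffuse by Remark 1. In case 4, fix $i$, let $q_j$ be the conditioned density of $\xi_{ij}$, and put $\Lambda=(d+1)Q$. The substitution $\xi_{ij}=s\,x^{(j)}$, $0\le j\le d$, has Jacobian $s^d$. So $x_i$ has density
$$f(x)=\int_0^\Lambda s^d\prod_{j=0}^dq_j(s\,x^{(j)})\,ds .$$
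Let $J\subseteq[d]$ have $r\ge1$ elements, and bound $q_j$ by $2/\sigma$ for $j\in J\cup\{0\}$. The resulting upper bound on $f$ depends only on the coordinates in $[d]\setminus J$. Its integral over those coordinates is
$$(2/\sigma)^{r+1}\int_0^\Lambda s^r\,ds\le(2\Lambda/\sigma)^{2r}.$$
For $J=\emptyset$ take $g_J=f$. Thus $f$ is $(2\Lambda/\sigma)^2$-diffuse, and Theorem 1 completes the proof. ∎

**Example 1.** Start from arbitrary points of $[0,1]^d$ and add independent noise of scale $\sigma$ to every coordinate. In case 1 the noise may be Gaussian. In cases 1–3 it may be uniform on $[0,\sigma]$ or exponential with mean $\sigma$. For each of these choices $Q=O(n\ln k+\ln d)$ suffices. The expected termination time is therefore polynomial in $n$, $d$ and $1/\sigma$, and in $\kappa$ in case 1.

**Example 2.** For the Kullback-Leibler divergence, start from arbitrary probability vectors $\pi_1,\dots,\pi_n$ with $d+1$ entries. Draw $x_i$ from the Dirichlet distribution with parameters $1+\pi_i^{(j)}/\beta$, where $0<\beta\le1$. This distribution has its mode at $\pi_i$ and concentrates there as $\beta\to0$. It is obtained by normalizing independent Gamma variables of shape at least one, whose densities are at most one. We may take $\sigma=1$ and $Q=O(1/\beta+n\ln k+\ln d)$. The expected termination time is polynomial in $n$, $d$ and $1/\beta$, for every $k\le n$.

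## VII. Discussion

The degree in Theorem 1 is very large. We chose the constants to keep the proof easy to check, and the result separates polynomial from superpolynomial growth without predicting observed running times. For the squared Euclidean distance with Gaussian noise, the bound of [7] is much smaller than ours. Losses occur in the constant of Lemma 5, in the separate treatment of the three kinds of edges, and in the use of Minkowski's inequality in (7). Reducing them is a natural next step.

The perturbation model of [8] is axiomatic and differs from Definition 2. We do not claim that every distribution admitted there is $\phi$-diffuse with polynomially bounded $\phi$. Our condition is needed mainly in Step 5, where individual coordinates of several points vary while the others are held fixed. It would be interesting to know whether bounds on the density and on the probabilities of thin slabs are enough.

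## VIII. Conclusion

We proved that the $k$-means method has polynomial smoothed termination time for Bregman divergences that satisfy (A1)–(A3) with polynomially bounded parameters. These include the Kullback-Leibler, generalized I-, Itakura-Saito and Mahalanobis divergences. The bound holds for any number of clusters, in any dimension, from any initial centers, and for a broad class of non-Gaussian perturbations. The proof combines the Lyapunov decrease with a column-by-column analysis of the incidence matrix of a transition graph. A bound of small degree remains open.
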